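\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rk}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Counting stabilizers]
{A short proof of the bound on the number of stabilizers in a finite
$p$-group acting on a manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

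\begin{abstract}
Csik\'os, Mundet i Riera, Pyber and Szab\'o proved that a finite
$p$-group of homeomorphisms of a manifold with finitely generated homology
has a characteristic subgroup of bounded index, containing the center,
which acts with a bounded number of stabilizers. We give a short proof,
based on Smith theory for groups of order $p$ and on the spectral sequence
of a finite covering. The proof also identifies the subgroup: one can take
the subgroup generated by the center and the $m$-th powers, where $m$
depends only on the manifold.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A fixed manifold may admit actions of arbitrarily large finite groups, but
these actions often become simple on a subgroup of bounded index. The best
known instance is the revised conjecture of Ghys, proved by Csik\'os, Pyber
and Szab\'o \cite{CPS}: a finite group of homeomorphisms of a compact
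manifold has a nilpotent subgroup whose index is bounded in terms of the
manifold. That proof relies on a theorem of Csik\'os, Mundet i Riera, Pyber
and Szab\'o \cite[Theorem~1.3]{CMPS} on the number of stabilizers of a
$p$-group action. Other applications of the latter theorem are given in
\cite{Mundet-Jordan}; see also the survey
\cite[Section~12]{Mundet-survey}.

\begin{defn}
If a group $G$ acts on a set $X$, we write $G_x$ for the stabilizer of
$x\in X$ and $X^K$ for the set of points fixed by $K\le G$, and we put
\[
\Stab(G,X)=\{G_x\mid x\in X\}.
\]
The center of $G$ is $\CZ(G)$, and $G^m=\gen{g^m\mid g\in G}$.
\end{defn}

The purpose of this paper is to give a short proof of the theorem of
\cite{CMPS}, in the following more explicit form.

\begin{thm}\label{thm:main}
For every topological manifold $M$ with finitely generated $H_*(M;\BZ)$
there are positive integers $m$ and $C$, determined by $\dim(M)$ and
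$H_*(M;\BZ)$, for which the following holds. Let $p$ be any prime, and let
a finite $p$-group $G$ act continuously on $M$ with kernel $N$. Then the
subgroup $H=N\CZ(G)G^m$ satisfies
\[
|G:H|\le C \qquad\text{and}\qquad \big|\Stab(H,M)\big|\le C.
\]
\end{thm}

The subgroup $H$ contains the center and is invariant under all
automorphisms of $G$ that preserve $N$. So it is always normal, and it is
characteristic when the action is effective.

\begin{rem}\label{rem:effective}
Effectiveness is not mentioned in \cite[Theorem~1.3]{CMPS}, but the proof
\cite[Theorem~5.1]{CMPS} is for subgroups of $\Homeo(M)$. Without this
assumption $H$ cannot be required to be characteristic. Indeed, given $C$,
choose $n$ with $2^n>C^2$, and let $D$ be the symmetry group of the regular
$2^n$-gon, acting on the circle. A subgroup of index at most $C$ in $D$
that contains a reflection contains more than $C$ reflections, and each of
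these generates a stabilizer. Let the direct product $G$ of $n$ copies of
$D$ act through its first factor. If $H\le G$ satisfies both inequalities
of the theorem, then its first projection consists of rotations. If $H$ is
characteristic, the same is true of all $n$ projections, which gives the
contradiction $|G:H|\ge 2^n>C$.
\end{rem}

The only earlier proof known to us is the original one. It develops
equivariant cohomology with compact support and coefficients in the
orientation sheaf, and uses it, together with an induction over hyperplanes,
to count the stabilizers of elementary abelian groups. The passage to
general $p$-groups is an induction over fixed point sets, which for large
primes contains a further induction on the order of the group. The proof
also uses Borel's Fixed Point Formula, a bound on the rank of a finite group
in terms of its elementary abelian subgroups, and an estimate on subgroup
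growth.

We keep the induction over fixed point sets and dispense with the other
items in this list. There are three main changes.
\begin{enumerate}[\indent(1)]
\item Let $A$ be a central subgroup of order $p$. Stabilizers not containing
$A$ are distinguished by connected components of fixed point sets in
$(M\setminus M^A)/A$, so Smith's inequality counts them. This handles every
group of order $p^n$ with $n$ bounded, abelian or not
(Lemma~\ref{lem:small}). Having the non-abelian case lets us treat small
and large primes with the same abelian normal subgroup.
\item The rank of an elementary abelian group is bounded by applying the
case of free actions along a chain of fixed point sets
(Lemma~\ref{lem:rank}). No local analysis at a fixed point is needed.
\item A commutator calculation (Lemma~\ref{lem:powers}) supplies the
abelian normal subgroup in (1), and at the same time bounds the index
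of~$G^m$.
\end{enumerate}

Several ideas are borrowed. Besides the induction over fixed point sets, we
take from \cite[Section~5]{CMPS} the passage, for small $p$, to the
centralizer of the subgroup studied by Alperin \cite{Alperin}, and the
observation that for large $p$ a short list of stabilizers forces them to
be normal. Lemma~\ref{lem:free} is the argument of Mann and Su
\cite{Mann-Su}, as adapted in \cite[Lemma~3.5]{CMPS}. The weight in
Definition~\ref{defn:space} is a numerical form of Mundet i Riera's bound
on chains of fixed point sets \cite[Section~2]{Mundet-Jordan}. Induction
through the orbit space of a central subgroup is used in \cite{CPS}, for
free actions and with a different aim. The group theoretic antecedents of
Lemma~\ref{lem:powers} are listed before its statement. We prove all these
lemmas here, and we make no attempt to optimize the constants.

Section~\ref{sec:preliminaries} states the classical results that we use
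and draws their first consequences. Section~\ref{sec:rank} bounds the rank
of elementary abelian groups. Stabilizers are counted in
Section~\ref{sec:small} for $p$-groups of bounded composition length, and
in Section~\ref{sec:general} for all $p$-groups.

\section{Preliminaries}
\label{sec:preliminaries}

We fix a prime $p$; none of the bounds below depends on it. All $p$-groups
are finite, all actions are continuous, and all spaces are locally compact
and Hausdorff. We write $H_c^*(X)$ for sheaf cohomology with compact
support and constant coefficients $\BF_p$.

Note that $|\Stab(G,X)|$ depends only on the image of $G$ in $\Homeo(X)$,
and that it does not increase when $G$ is replaced by a subgroup $K$,
because $K_x=K\cap G_x$.

\subsection{Orientable cohomology manifolds}

By a \emph{cohomology manifold} we mean a possibly empty topological sum of
connected cohomology manifolds over $\BF_p$, whose dimensions are bounded
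but may differ. It is \emph{orientable} if its orientation sheaf is
constant. We use the following standard facts
(see \cite[Chapter~I]{Borel} or \cite[Sections V-9 and V-16]{Bredon}).
Being a cohomology manifold of dimension $n$ is a local property, so it
passes to open subsets and to quotients by free actions of finite groups.
Orientability passes to open subsets. If $F$ is a connected cohomology
manifold of dimension $n$, then $H_c^i(F)=0$ for $i>n$, and
$H_c^n(F)\cong\BF_p$ if $F$ is orientable.

\begin{defn}\label{defn:space}
Let $d,b$ be positive integers. A \emph{$(d,b)$-space} is an orientable
cohomology manifold $X$, with components of dimension at most $d$, such
that $\dim H_c^*(X)\le b$. Its \emph{weight} is
\[
w(X)=\sum_F (b+1)^{\dim F},
\]
where $F$ runs over the connected components of $X$.
\end{defn}

Every component contributes to $H_c^*(X)$. Hence a $(d,b)$-space has at
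most $b$ components, and $w(X)\le b(b+1)^d$.

The next lemma is the reason why constant coefficients suffice.

\begin{lem}\label{lem:orient}
Let $M$ be a topological manifold such that $H_*(M;\BZ)$ is generated by
$e\ge1$ elements. Then $M$ embeds in a space $\hat M$ which is a
$(\dim(M)+1,2e)$-space for every $p$, in such a way that every action of a
finite group on $M$ extends to $\hat M$.
\end{lem}
\begin{proof}
If $M$ has a boundary, we first attach an outer collar
$\partial M\times[0,1)$, as in \cite{Mundet-Jordan}. Actions extend over
it, and the homotopy type is unchanged. Now let $\tilde M\to M$ be the
orientation double cover and $\tau$ its deck involution, and put
\[
\hat M=(\tilde M\times\BR)\big/\big((u,\lambda)\sim(\tau u,-\lambda)\big).
\]
The involution reverses the orientation of both factors, so $\hat M$ is an
orientable manifold. It is a line bundle over $M$, and we identify $M$ with
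the zero section. An action on $M$ lifts canonically to an action on
$\tilde M$ commuting with $\tau$, and hence extends to $\hat M$. By
Poincar\'e duality and the universal coefficient theorem,
$\dim H_c^*(\hat M)=\dim H_*(M;\BF_p)\le 2e$.
\end{proof}

\subsection{Smith theory}

For the following classical theorem, see
\cite[III-4.3, V-2.2, I-4.6]{Borel} or
\cite[II-19.7, V-16.19, and Section V-20]{Bredon}.

\begin{prop}[Smith, Floyd]\label{prop:Smith}
Let a group $A$ of order $p$ act on an orientable cohomology manifold $X$.
Then $X^A$ is an orientable cohomology manifold, and
$\dim H_c^*(X^A)\le\dim H_c^*(X)$. A component of $X^A$ either equals the
component of $X$ containing it, or has smaller dimension than that
component.
\end{prop}

\begin{lem}\label{lem:fixed}
Let a $p$-group $P$ act on a $(d,b)$-space $X$. Then
\begin{enumerate}[\indent(a)]
\item $X^P$ is a $(d,b)$-space, and $w(X^P)<w(X)$ unless $X^P=X$;
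\item $X\setminus X^P$ is a $(d,2b)$-space.
\end{enumerate}
\end{lem}
\begin{proof}
Since $X^P=(X^A)^{P/A}$ for a central subgroup $A$ of order $p$, it is
enough to prove (a) for $|P|=p$. Then $X^P$ is a $(d,b)$-space by
Proposition~\ref{prop:Smith}. If an $n$-dimensional component of $X$ is not
fixed pointwise, then the components of $X^P$ inside it contribute at most
$b(b+1)^{n-1}<(b+1)^n$ to $w(X^P)$. This proves (a). Part (b) follows from
(a) and the exact sequences
$H_c^{i-1}(X^P)\to H_c^i(X\setminus X^P)\to H_c^i(X)$.
\end{proof}

\subsection{Free actions}

Our second tool is the spectral sequence of a finite regular covering
(see \cite[Section~5.7]{Grothendieck} or \cite[Section IV-9]{Bredon}).

\begin{prop}[Cartan, Leray]\label{prop:Cartan-Leray}
If a finite group $P$ acts freely on a space $X$, then there is a first
quadrant spectral sequence
\[
\BE_2^{i,j}=H^i\big(P;H_c^j(X)\big)\Longrightarrow H_c^{i+j}(X/P).
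\]
\end{prop}

\begin{lem}\label{lem:quotient}
If a group $A$ of order $p$ acts freely on a $(d,b)$-space $X$, then $X/A$
is a $(d,(d+1)b)$-space.
\end{lem}
\begin{proof}
If $A$ preserves a component $F$ of $X$, then it acts trivially on the
one-dimensional space of sections of the orientation sheaf of $F$, since
$|\BF_p^\times|$ is prime to $p$. So $F/A$ is orientable. The other
components of $X/A$ are homeomorphic to components of $X$.

As $A$ is cyclic, $H^i(A;W)$ is a subquotient of $W$ for every module $W$.
Proposition~\ref{prop:Cartan-Leray} therefore gives $\dim H_c^n(X/A)\le b$
for each $n$, and these groups vanish for $n>d$.
\end{proof}

\section{Bound on the rank of elementary abelian groups}
\label{sec:rank}

For an elementary abelian $p$-group $V$ we write $\rank V=\dim_{\BF_p}V$.

\begin{lem}\label{lem:free}
If an elementary abelian $p$-group $V$ acts freely on a non-empty
$(d,b)$-space $X$, then $\rank V\le f(d,b)$, where $f(d,b)=b^2+(d+1)b$.
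\end{lem}
\begin{proof}
Let $W$ be the kernel of the action of $V$ on $H_c^*(X)$, and let
$k=\rank W$. Since $|\GL(b,\BF_p)|<p^{b^2}$, we have $\rank V\le b^2+k$,
and we may assume that $k\ge1$. By the K\"unneth formula,
$h_i=\dim H^i(W;\BF_p)$ equals $\binom{k+i-1}{i}$, which is non-decreasing
in $i$.

Apply Proposition~\ref{prop:Cartan-Leray} to $W$, and let $j$ be the lowest
degree with $H_c^j(X)\ne0$. All differentials leaving the position
$(d+1,j)$ are zero, and $\BE_\infty^{d+1,j}=0$ because $H_c^*(X/W)$
vanishes above degree $d$. Thus $\BE_2^{d+1,j}$ is killed by incoming
differentials, and
\[
h_{d+1}\le\dim\BE_2^{d+1,j}
\le\sum_{u=2}^{d+1}\dim\BE_2^{d+1-u,\,j+u-1}\le b\,h_d.
\]
As $h_{d+1}/h_d=(k+d)/(d+1)$, we get $k\le(d+1)b$.
\end{proof}

\begin{lem}\label{lem:rank}
If an elementary abelian $p$-group $V$ acts effectively on a $(d,b)$-space
$X$, then $\rank V\le r(d,b)$, where $r(d,b)=b(b+1)^df(d,2b)$.
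\end{lem}
\begin{proof}
Let $K\le V$ be non-trivial. Then $U=X\setminus X^K$ is a non-empty
$(d,2b)$-space. Choose a maximal element $K'$ of $\Stab(K,U)$. The group
$K/K'$ acts freely on the non-empty $(d,2b)$-space $U^{K'}$, and $K$ acts
non-trivially on the $(d,b)$-space $X^{K'}$, with fixed point set $X^K$.
Lemmas~\ref{lem:free} and~\ref{lem:fixed}(a) give
\[
\rank K\le\rank K'+f(d,2b)
\qquad\text{and}\qquad
w(X^K)<w(X^{K'}).
\]
Start with $K=V$, and replace $K$ by $K'$ as long as $K$ is non-trivial.
The weight increases each time, so we reach the trivial group in at most
$b(b+1)^d$ steps.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $p$-groups of bounded length}
\label{sec:small}

When the composition length is bounded, we can count the stabilizers of the
whole group. This is the key step of the proof.

\begin{lem}\label{lem:small}
There are positive integers $s(n,d,b)$ such that
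\[
\big|\Stab(P,X)\big|\le s(n,d,b)
\]
whenever a $p$-group $P$ of order at most $p^n$ acts on a $(d,b)$-space
$X$.
\end{lem}
\begin{proof}
Put $b'=2(d+1)b$. We show by induction on $n$ that one can take
$s(0,d,b)=1$ and
\[
s(n,d,b)=s(n-1,d,b)+b'\,s(n-1,d,b').
\]
We may assume that $P$ is non-trivial. Let $A$ be a central subgroup of
order $p$, let $U=X\setminus X^A$, and let $\pi\colon U\to Y=U/A$ be the
quotient map. By Lemmas~\ref{lem:fixed} and~\ref{lem:quotient}, $X^A$ is a
$(d,b)$-space and $Y$ is a $(d,b')$-space. On both of them $P$ acts through
$P/A$, so the induction hypothesis applies. It remains to prove that
\begin{equation}\label{eq:lifting}
\big|\Stab(P,U)\big|\le b'\,\big|\Stab(P,Y)\big|.
\end{equation}

For $x\in U$ we have $P_{\pi(x)}=AP_x$ and $A\cap P_x=\{1\}$, that is,
$P_x$ is a complement of $A$ in $P_{\pi(x)}$. Fix $L\in\Stab(P,Y)$, and let
$\CK$ be the set of all complements of $A$ in $L$. If $\pi(x)\in Y^L$, then
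$L=AL_x$, so $L_x\in\CK$. Conversely, if $K\in\CK$ and $x\in U^K$, then
$\pi(x)\in Y^L$, and $K=L_x$ since both groups have order $|L|/p$. Hence
$\pi^{-1}(Y^L)$ is the disjoint union of the sets $U^K$, $K\in\CK$. These
sets are closed in $U$, and they are $A$-invariant because $A$ is central.
Therefore
\[
Y^L=\bigsqcup_{K\in\CK}\pi(U^K)
\]
is a finite partition into closed sets. By Lemma~\ref{lem:fixed}(a), $Y^L$
has at most $b'$ components. So at most $b'$ members of $\CK$ fix a point
of $U$, which proves \eqref{eq:lifting}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for general $p$-groups}
\label{sec:general}

All the group theory we need is in the next lemma. Its case $y=1$ is
contained in a theorem of Alperin \cite{Alperin}, and our proof is a
variant of the usual commutator proof of that theorem. We also use the
lemma to bound the index of a power subgroup. Bounds of this type are known
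for $p$-groups whose elements of small order are central; see Thompson's
bound on the number of generators \cite[Section III-12]{Huppert} and
\cite[Theorem~C]{GSW}. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and
$\CC_G(E)$ for the centralizer of $E$ in $G$.

\begin{lem}\label{lem:powers}
Let $G$ be a $p$-group, and let $E$ be maximal among its abelian normal
subgroups of exponent dividing $p^2$. If $x,y\in\CC_G(E)$ and $x^p=y^p$,
then $x^{-1}y\in E$.
\end{lem}
\begin{proof}
Let $\Omega=\{e\in E\mid e^p=1\}$. Both $\Omega$ and $\CC_G(E)$ are normal
in $G$, and $E$ is central in $\CC_G(E)$. We prove that $z=x^{-1}y$ lies in
$E$ under the weaker hypothesis $x^p\Omega=y^p\Omega$. Let
$\{1\}=\CZ_0\le\CZ_1\le\cdots$ be the upper central series of $G$. We argue
by induction on the least $i$ with $z\in\CZ_i$, the case $i=0$ being
trivial.

Since $x^p\in y^p\Omega$ commutes with $y$, the elements $x$ and $x^y$ have
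the same $p$-th power. Moreover, $c=x^{-1}x^y=[x,z]\in\CZ_{i-1}$, so
$c\in E$ by induction. Then $x^p=(xc)^p=x^pc^p$, whence $c\in\Omega$. Thus
$x$ and $y$ commute modulo $\Omega$, and it follows that $z^p\in\Omega$.

For any $g\in G$ we now have $z^p\Omega=(z^g)^p\Omega$ and
$z^{-1}z^g\in\CZ_{i-1}$, so $z^{-1}z^g\in E$, again by induction. Hence
$E\gen z$ is normal in $G$. It is abelian of exponent dividing $p^2$, so
$z\in E$ by maximality.
\end{proof}

If $G$ acts effectively on a $(d,b)$-space, then
$\rank\Omega\le r(d,b)$ by Lemma~\ref{lem:rank}, and consequently
\begin{equation}\label{eq:E}
|E|\le p^{2r(d,b)}.
\end{equation}

\begin{thm}\label{thm:induction}
Given $d$ and $b$, put
\[
r=r(d,b),\qquad s=s(2r+1,d,b),\qquad t=(s^{2r})!\,.
\]
Let a $p$-group $G$ act on a $(d,b)$-space $X$, and let $k\ge w(X)$ be an
integer. Then
\[
\big|\Stab\big(\CZ(G)G^{t^k},X\big)\big|\le s^k.
\]
\end{thm}
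\begin{proof}
We use induction on $k$. If $k=0$, then $X$ is empty. Let $k\ge1$. A
surjective homomorphism maps the center into the center and powers to
powers, so we may assume that the action is effective. Choose $E$ as in
Lemma~\ref{lem:powers}. By \eqref{eq:E} and Lemma~\ref{lem:small}, we have
$|\Stab(E,X)|\le s$. Define
\[
Q=\begin{cases}
\CC_G(E)&\text{if } p\le s,\\
G&\text{if } p>s.
\end{cases}
\]
In the first case $G/Q$ permutes the at most $s^{2r}$ elements of $E$
faithfully, so its order divides $t$. Hence in both cases $Q$ contains
$\CZ(G)$ and $G^t$, and therefore
\[
\CZ(G)G^{t^k}\le R,\qquad\text{where } R=\CZ(Q)Q^{t^{k-1}}.
\]
It suffices to show that $|\Stab(R,X)|\le s^k$.

\begin{claim}\label{claim:normal}
$Q$ normalizes every $L\in\Stab(E,X)$.
\end{claim}
\begin{proof}
This is clear if $p\le s$. If $p>s$, then the $p$-group $G$ acts by
conjugation on the set $\Stab(E,X)$, which has fewer than $p$ elements.
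Such an action is trivial.
\end{proof}

\begin{claim}\label{claim:detect}
If $x\in X$ and $E_x=\{1\}$, then $Q_x=\{1\}$.
\end{claim}
\begin{proof}
Suppose that $g\in Q_x$ has order $p$. It is enough to show that $g$
centralizes $E$: then Lemma~\ref{lem:powers}, applied to $1$ and $g$, gives
$g\in E$, contrary to $E_x=\{1\}$.

For $p\le s$ this holds by the definition of $Q$. Let $p>s$. The group
$P=E\gen g$ has order at most $p^{2r+1}$, so $|\Stab(P,X)|\le s<p$ by
Lemma~\ref{lem:small}. As in Claim~\ref{claim:normal}, the stabilizer $P_x$
is normal in $P$. Hence $[E,g]\le E\cap P_x=E_x=\{1\}$.
\end{proof}

Now divide the points $x\in X$ into at most $s$ classes according to the
subgroup $L=E_x$. If $L$ is trivial, then so is $R_x$, by
Claim~\ref{claim:detect}. If $L$ is non-trivial, then its class lies in
$X^L$. This set is $Q$-invariant by Claim~\ref{claim:normal}, and it is a
$(d,b)$-space of weight at most $k-1$ by Lemma~\ref{lem:fixed}(a) and
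effectiveness. The induction hypothesis for the action of $Q$ on $X^L$
gives $|\Stab(R,X^L)|\le s^{k-1}$. So each class contributes at most
$s^{k-1}$ stabilizers, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:orient}, the action of $\bar G=G/N$ extends to an
effective action on a $(d,b)$-space $\hat M\supseteq M$, where $d$ and $b$
depend only on $\dim(M)$ and $H_*(M;\BZ)$. Take $r,s,t$ as in
Theorem~\ref{thm:induction}, and set
\[
k=b(b+1)^d,\qquad m=t^k,\qquad C=\max\big\{s^k,\ m^{2r}\,(m^{2r})!\big\}.
\]
Since $N$ acts trivially, Theorem~\ref{thm:induction} gives
\[
\big|\Stab(H,M)\big|\le\big|\Stab\big(\CZ(G)G^m,\hat M\big)\big|
\le s^k\le C.
\]

For the index, note that $|G:H|\le|\bar G:\bar G^m|$. If $p>m$, then
$\bar G^m=\bar G$. Assume that $p\le m$, choose $E\le\bar G$ as in
Lemma~\ref{lem:powers}, and put $Q=\CC_{\bar G}(E)$. By \eqref{eq:E} we
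have $|E|\le p^{2r}\le m^{2r}$, so $|\bar G:Q|\le(m^{2r})!$.

By Lemma~\ref{lem:powers}, every fiber of the $p$-th power map $Q\to Q$ has
at most $|E|\le p^{2r}$ elements. Write $m=p^am'$ with $m'$ prime to $p$.
The $m'$-th power map of $Q$ is bijective, so every fiber of the $m$-th
power map of $Q$ has at most $p^{2ra}\le m^{2r}$ elements. Hence
$|\bar G^m|\ge|Q|/m^{2r}$, and
\[
|G:H|\le|\bar G:\bar G^m|\le m^{2r}\,|\bar G:Q|\le C.\qedhere
\]
\end{proof}

\end{document}
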